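\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theomain}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\MM{\mathcal M}
\def\FF{\mathcal F}
\def\mdim{\mathrm{mdim}}
\def\sep{\mathrm{sep}}
\def\Map{\mathrm{Map}}
\def\av{\mathrm{av}}

\title[Mean dimension of induced systems]{Mean dimension of induced systems:\\ sofic groups and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countably infinite sofic group act on a compact metrizable space. We show that the induced action on probability measures has sofic mean dimension $-\infty$, $0$ or $+\infty$, independently of the sofic approximation. The value is $+\infty$ exactly when some invariant measure is not disjoint from the Bernoulli shift. Positive entropy is always sufficient for this, and it is necessary for all actions if and only if the group is amenable. For continuous maps and amenable actions we also show that the mean dimension at scale $\epsilon$ grows with exponent at least the Hausdorff dimension of any measure of positive entropy. This gives the exact exponent for subshifts and volume preserving maps.
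\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countably infinite group and let $X$ be a \emph{$G$-system}, that is, a nonempty compact metrizable space on which $G$ acts by homeomorphisms. The group also acts, by push-forward, on the weak-$*$ compact set $\MM(X)$ of Borel probability measures. This action is the \emph{induced system}.

For a single map $T$, Bauer and Sigmund \cite{BS75} and Glasner and Weiss \cite{GW} showed that the entropy of the induced map $T_*$ is infinite or zero according to whether $h_{top}(T)$ is positive or zero. Burguet and Shi \cite{BS} strengthened this in terms of the mean dimension:
\begin{equation}\label{classical}
h_{top}(T)>0\Leftrightarrow \mdim(T_*)>0\Leftrightarrow \mdim(T_*)=\infty .
\end{equation}
Shi and Zhang \cite{SZ} extended (\ref{classical}) to amenable groups, and Liu and Qiao \cite{LQ} to factor maps between amenable actions.

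Entropy and mean dimension are defined more generally for a sofic group with a sofic approximation $\Sigma$ \cite{KL11,Li}. We write them $h_\Sigma$ and $\mdim_\Sigma$. They agree with the classical invariants for infinite amenable groups \cite{KL13,Li}, but in general they may depend on $\Sigma$ (see \cite{LL} for the mean dimension). We compute both for every induced system. Let $\beta$ be the uniform Bernoulli measure on $\Omega=\{-1,1\}^G$. Following Furstenberg \cite{Fu}, an invariant measure $\mu$ on $X$ is \emph{disjoint} from $\beta$ if $\mu\times\beta$ is the only invariant measure on $X\times\Omega$ with marginals $\mu$ and $\beta$.

\begin{theomain}
Let $G$ be a countably infinite sofic group, $\Sigma$ a sofic approximation and $X$ a $G$-system. Then
$$
\mdim_\Sigma(\MM(X))=h_\Sigma(\MM(X))=
\begin{cases}
-\infty&\text{if $X$ has no invariant measure,}\\
+\infty&\text{if some invariant measure is not disjoint from $\beta$,}\\
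0&\text{otherwise.}
\end{cases}
$$
In particular this value does not depend on $\Sigma$, and
$$h_\Sigma(X)>0\Rightarrow \mdim_\Sigma(\MM(X))>0\Leftrightarrow\mdim_\Sigma(\MM(X))=\infty .$$
\end{theomain}

We prove it for factor maps (Proposition \ref{rel}), which also gives a sofic counterpart of the theorem of Liu and Qiao. One would like to reverse the first implication above, as in (\ref{classical}). This is impossible for every group not covered by \cite{SZ}, and the theorem of Glasner and Weiss fails for the same groups.

\begin{thm}\label{nonam}
If the sofic group $G$ is not amenable, there is a zero-dimensional $G$-system $X$ such that, for every $\Sigma$,
$$h_\Sigma(X)=0\quad\text{and}\quad \mdim_\Sigma(\MM(X))=h_\Sigma(\MM(X))=\infty .$$
Thus the equivalence $h_\Sigma(X)>0\Leftrightarrow\mdim_\Sigma(\MM(X))>0$ holds for all $G$-systems if and only if $G$ is amenable.
\end{thm}

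We then return to the classical setting. Let $\mdim_W(\epsilon)$ and $h_W(\epsilon)$ be the mean dimension and the entropy of the induced system at scale $\epsilon$ for the $1$-Wasserstein distance $W$ (see Subsection \ref{scale}). For a Lipschitz map of positive entropy, Burguet and Shi \cite{BS} bounded both from below by $C\epsilon^{-\alpha}$ for some $\alpha>0$. We identify the exponent. Let $\overline{\dim}_BX$ be the upper box dimension of $X$, and let
$$\underline{\dim}_H\mu=\operatorname*{ess\,inf}_{x}\ \liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}$$
be the lower Hausdorff dimension of a measure $\mu$.

\begin{thm}\label{rate}
Consider a continuous map, or an action of a countably infinite amenable group, on a compact metric space $X$.
\begin{enumerate}
\item Let $\mu$ be an invariant measure of positive entropy. If $0<\alpha<\underline{\dim}_H\mu$ and $\overline{\dim}_BX<\alpha'<\infty$, then for all small $\epsilon$
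$$\epsilon^{-\alpha}\le \mdim_W(\epsilon)\le\epsilon^{-\alpha'}\quad\text{and}\quad \epsilon^{-\alpha}\le h_W(\epsilon)\le\epsilon^{-\alpha'}.$$
\item For a $\Lambda$-Lipschitz map $T$ with $\Lambda>1$, the two lower bounds hold whenever $0<\alpha<h_{top}(T)/\log\Lambda$, with no assumption on the dimension of $X$.
\end{enumerate}
\end{thm}

\begin{cor}
If a continuous map of a compact Riemannian manifold $X$ preserves the volume and has positive entropy with respect to it, then
$$\lim_{\epsilon\to0}\frac{\log\mdim_W(\epsilon)}{\log(1/\epsilon)}=\lim_{\epsilon\to0}\frac{\log h_W(\epsilon)}{\log(1/\epsilon)}=\dim X .$$
For a subshift over $\N$ or $\Z$ of positive entropy, with the usual metric, both limits equal the box dimension.
\end{cor}

For subshifts, apply Theorem \ref{rate} to an ergodic measure of maximal entropy and use the Shannon--McMillan--Breiman theorem. The $\times a$-map of the circle shows that the range of $\alpha$ in (2) is optimal. We do not determine the exponent when the bounds in (1) do not meet.

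The earlier proofs of (\ref{classical}) start from independence sets in $X$. By Theorem \ref{nonam}, in the non-amenable case we cannot start from the entropy of $X$. Instead we view a joining with $\beta$ as a noisy channel and apply Shannon's random coding. The rates come from Riesz products and hypercontractivity. We keep two ideas from earlier work: the combinatorics of Banach spaces, brought to this subject in \cite{GW,KL05}, and the multi-affine families of measures of \cite{BS}.

\subsection*{Organization of the paper}
Section 2 fixes the definitions. Section 3 contains two estimates of dimension in finite products. The Main Theorem is proved in Section 4, Theorem \ref{rate} in Section 5, and Theorem \ref{nonam} in Section 6.

\section{Backgrounds}

We fix a compatible metric $d\le1$ on $X$. Rescaling $d$ does not affect our statements. Balls are closed, $\nu(f)$ stands for $\int f\,d\nu$, and $e$ is the identity of $G$. We put $H_2(p)=-p\log p-(1-p)\log(1-p)$.

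\subsection{Dimension and Wasserstein distance}
Let $\rho$ be a continuous pseudometric on a compact metrizable space $Z$. We let $\dim_\epsilon(Z,\rho)$ be the least dimension of a compact metrizable space receiving a continuous map from $Z$ whose fibres have $\rho$-diameter less than $\epsilon$. We let $\sep_\epsilon(Z,\rho)$ be the largest number of points of $Z$ at mutual distance greater than $\epsilon$. For $Z=\emptyset$ we set $\dim_\epsilon=\log\sep_\epsilon=-\infty$.

The Wasserstein distance is $W(\nu,\nu')=\sup_f|\nu(f)-\nu'(f)|$, where $f:X\to[0,1]$ runs over the $1$-Lipschitz functions. It induces the weak-$*$ topology, is bounded by $1$, and is convex in the pair $(\nu,\nu')$.

\subsection{Sofic entropy and mean dimension}
A sofic approximation $\Sigma$ is a sequence of maps $\sigma^i:G\to\mathrm{Sym}(V_i)$, with $V_i$ finite and $|V_i|\to\infty$, having the following property. For all $g,h\in G$, the proportion of $v\in V_i$ with $\sigma^i_h\sigma^i_gv=\sigma^i_{hg}v$ tends to $1$, and so does the proportion with $\sigma^i_gv\ne\sigma^i_hv$ if $g\neq h$. We usually drop the index $i$.

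For $\varphi,\varphi'\in X^V$, let $d_\infty(\varphi,\varphi')$ and $d_\av(\varphi,\varphi')$ be the maximum and the average of $d(\varphi(v),\varphi'(v))$ over $V$. For a finite set $K\subset G$ and $\delta>0$, put
$$\Delta_K(\varphi)=\sum_{g\in K}d_\av(\varphi\circ\sigma_g,g\varphi),\qquad \Map(X,K,\delta,\sigma)=\{\varphi\in X^V:\Delta_K(\varphi)\le\delta\}.$$
Let $\pi:X\to Y$ be a factor map. A \emph{fibre} of $\Map(X,K,\delta,\sigma)$ is a subset of the form $\{\varphi:\pi\circ\varphi=\phi\}$ with $\phi\in Y^V$. With $C$ running over the fibres of $\Map(X,K,\delta,\sigma^i)$, we set
\begin{align*}
\mdim_\Sigma(\pi)&=\sup_{\epsilon>0}\inf_{K,\delta}\limsup_{i}\frac1{|V_i|}\sup_C\dim_\epsilon(C,d_\infty),\\
h_\Sigma(\pi)&=\sup_{\epsilon>0}\inf_{K,\delta}\limsup_{i}\frac1{|V_i|}\sup_C\log\sep_\epsilon(C,d_\av).
\end{align*}
When $Y$ is a point, these are $\mdim_\Sigma(X)$ and $h_\Sigma(X)$. The usual definitions \cite{Li}, \cite[Chapter 10]{KL16} use quadratic means and open covers. They give the same values, because $d\le1$ and by \cite[Proposition 2.4]{LW}. For relative notions, compare \cite{Lia}.

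We apply these definitions to the induced map $\pi_*:\MM(X)\to\MM(Y)$ and the metric $W$. Then $\Delta_K$ is a convex function, so every fibre is compact and convex.

\subsection{Joinings}
The group acts on $\Omega$ by $(g\omega)_h=\omega_{hg}$. A \emph{Bernoulli joining} is an invariant probability measure on $X\times\Omega$ whose second marginal is $\beta$. For $\eta\in\{-1,1\}^V$ and $v\in V$, define $\eta^v\in\Omega$ by $\eta^v_h=\eta(\sigma_hv)$.

Given finite sets $R,K\subset G$, call $v$ \emph{good} if $h\mapsto\sigma_hv$ is injective on $R\cup RK$ and $\sigma_h\sigma_gv=\sigma_{hg}v$ for all $h\in R$, $g\in K$. The proportion of good vertices tends to $1$. If $v$ is good, then
\begin{equation}\label{good}
\eta^{\sigma_gv}|_R=(g\eta^v)|_R\quad\text{for all }g\in K,
\end{equation}
and $\eta^v|_{R\cup RK}$ is uniformly distributed when $\eta$ is.

\subsection{Mean dimension and entropy at a given scale}\label{scale}
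Here and in Section 5, $G$ is either an infinite amenable group with a F\o lner sequence $(V_n)$, or the semigroup $\N$ acting by the iterates of a continuous map, with $V_n=\{0,\dots,n-1\}$. Put $W_V(\nu,\nu')=\max_{g\in V}W(g\nu,g\nu')$ and
$$\mdim_W(\epsilon)=\lim_n\frac{\dim_\epsilon(\MM(X),W_{V_n})}{|V_n|},\qquad h_W(\epsilon)=\limsup_n\frac{\log\sep_\epsilon(\MM(X),W_{V_n})}{|V_n|}.$$
Both are non-increasing in $\epsilon$. We write $W^\rho$ in place of $W$ when $d$ is replaced by another metric $\rho$.

\section{Tools for the proofs}

In this section $I$ is a set of cardinality $n\geq1$, and $\|a\|_1=\frac1n\sum_i|a_i|$ on $\R^I$.

\subsection{Shattering}
A set $A\subset\R^I$ \emph{$\tau$-shatters} $J\subset I$ if there are levels $(\ell_i)_{i\in J}$ with the following property. For every $z\in\{-1,1\}^J$, some $a\in A$ satisfies $a_i\ge\ell_i+\tau$ whenever $z_i=1$, and $a_i\le\ell_i$ whenever $z_i=-1$. We use a weak form of a theorem of Mendelson and Vershynin.

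\begin{thm}[{\cite[Theorem 1]{MV}}]\label{MV}
There is an absolute constant $c_*\in(0,1)$ such that, for $0<t<1$, every set $A\subset[-1,1]^I$ whose points are at mutual $\|\cdot\|_1$-distance greater than $t$ must $c_*t$-shatter a set of cardinality at least $c_*t\log|A|$.
\end{thm}

\subsection{From random signs to dimension}
Let $\psi(u)=\max(-1,\min(1,u))$. The next lemma is a dimensional version of Elton's theorem \cite{El}. The truncation $\psi$ allows unbounded coordinates.

\begin{lem}\label{signs}
Let $C$ be a nonempty compact convex metrizable set and let $y_i:C\to\R$, $i\in I$, be continuous affine functions. Put $D(u,u')=\|y(u)-y(u')\|_1$. Suppose that, for $s$ uniform in $\{-1,1\}^I$,
$$\E\max_{u\in C}\frac1n\sum_is_i\psi(y_i(u))\ge\kappa>0 .$$
Then, with $\gamma=\gamma(\kappa)=c_*^2\kappa^4/64$, we have
$$\dim_\gamma(C,D)\ge\gamma n-1\quad\text{and}\quad\log\sep_\gamma(C,D)\ge\gamma n .$$
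\end{lem}

\begin{proof}
Note that $\kappa\le1$. Let $A$ be a maximal subset of $\{(\psi(y_i(u)))_i:u\in C\}$ with mutual distances greater than $\kappa/2$. By maximality and the usual bound for a maximum of Rademacher sums,
$$\frac\kappa2\le\E\max_{a\in A}\frac1n\sum_is_ia_i\le\sqrt{\frac{2\log|A|}n}.$$
Thus $\log|A|\ge\kappa^2n/8$. As $\psi$ is $1$-Lipschitz, the second inequality follows.

By Theorem \ref{MV}, $A$ $\tau$-shatters a set $J$, with $\tau=c_*\kappa/2$ and $|J|\ge c_*\kappa^3n/16$. Since $\psi$ is non-decreasing and $1$-Lipschitz, there are points $u_z\in C$, $z\in\{-1,1\}^J$, such that $y_i(u_z)-y_i(u_{z'})\ge\tau$ whenever $z_i=1$ and $z'_i=-1$. For $t\in[-1,1]^J$ put
$$u(t)=\sum_z\Big(\prod_{i\in J}\frac{1+t_iz_i}2\Big)u_z\in C .$$
If $|t_i|=1$, then $|y_i(u(t))-y_i(u(-t))|\ge\tau$. Let $Q$ be the $k$-skeleton of the cube $[-1,1]^J$, with $k=\lfloor|J|/2\rfloor$. For $t\in Q$ we get
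$$D(u(t),u(-t))\ge\frac{\tau|J|}{2n}\ge\gamma .$$

The complex $Q$ is $(k-1)$-connected, so one can build an odd continuous map $S^k\to Q$, one hemisphere at a time. By the Borsuk--Ulam theorem, every continuous map $C\to\R^k$ has a fibre of $D$-diameter at least $\gamma$. A compact metrizable space of dimension $m$ embeds in $\R^{2m+1}$. Therefore $2\dim_\gamma(C,D)+1>k$, whence $\dim_\gamma(C,D)\ge|J|/4-1\ge\gamma n-1$.
\end{proof}

\subsection{From entropy to dimension}
The following is the argument of Lindenstrauss and Weiss \cite[Theorem 4.2]{LW}, in a form that applies to fibres.

\begin{lem}\label{LWlem}
For all $\epsilon,\theta\in(0,1)$ and $H>0$ there is $t>0$, independent of $I$, with the following property. If a compact set $A\subset[0,1]^I$ is covered by at most $\exp(Hn)$ balls of radius $t^2$ for $\|\cdot\|_1$, then $\dim_\epsilon(A,\|\cdot\|_\infty)\le2\theta n$.
\end{lem}

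\begin{proof}
Take $t<\min(\theta,\epsilon/8)$ with $2(8t/\epsilon)^\theta<\exp(-H)$. Let $\Gamma_i$, $i\in I$, be independent uniform translates of $\frac\epsilon2\Z$. A given point has more than $\theta n$ coordinates within $2t$ of the corresponding $\Gamma_i$ with probability at most $2^n(8t/\epsilon)^{\theta n}<\exp(-Hn)$. We can thus fix the $\Gamma_i$ so that this happens for none of the centres of the balls.

Each $a\in A$ differs from some centre by more than $t$ in at most $tn$ coordinates. So $a_i$ is within $t$ of $\Gamma_i$ for at most $2\theta n$ indices $i$. Let $\chi_i$ be a primitive of the indicator function of the $t$-neighbourhood of $\Gamma_i$. Its fibres have length at most $\epsilon/2$, and it takes finitely many values on the part of $[0,1]$ outside this neighbourhood. Hence $a\mapsto(\chi_i(a_i))_i$ has fibres of diameter less than $\epsilon$, and sends $A$ into a finite union of affine subspaces of dimension at most $2\theta n$.
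\end{proof}

\section{Proof of the Main Theorem}

\begin{prop}\label{rel}
Let $G$ be a countably infinite sofic group and $\pi:X\to Y$ a factor map of $G$-systems. For any $\Sigma$, the following are equivalent:
\begin{enumerate}
\item some Bernoulli joining on $X\times\Omega$ is not a product, while its image on $Y\times\Omega$ is a product;
\item $\mdim_\Sigma(\pi_*)=\infty$;
\item $\mdim_\Sigma(\pi_*)>0$;
\item $h_\Sigma(\pi_*)=\infty$;
\item $h_\Sigma(\pi_*)>0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the Main Theorem assuming Proposition \ref{rel}]
If $\varphi\in\Map(\MM(X),K,\delta,\sigma)$, then by convexity $\nu=\frac1{|V|}\sum_v\varphi(v)$ satisfies $W(g\nu,\nu)\le\delta$ for $g\in K$. If $X$ has no invariant measure, compactness gives $K$ and $\delta$ for which no such $\nu$ exists, so both invariants are $-\infty$. If $\mu$ is invariant, the constant map $\mu$ lies in every $\Map(\MM(X),K,\delta,\sigma)$, so both are non-negative. Proposition \ref{rel}, with $Y$ a point, now gives the formula. Finally $h_\Sigma(X)\le h_\Sigma(\MM(X))$, since $x\mapsto\delta_x$ is an equivariant isometry.
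\end{proof}

The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are trivial. We prove the three others.

\subsection{Random coding: (1)$\Rightarrow$(2)}
Let $\lambda$ be as in (1), with first marginal $\mu$. Since $\lambda$ is not a product, there are a continuous $f:X\to[-1,1]$, a nonempty finite set $S\subset G$ and $a>0$ with
$$\int f(x)\prod_{h\in S}\omega_h\,d\lambda(x,\omega)=4a .$$

\emph{Step 1: test functions.} Let $q$ be a large integer. As $G$ is infinite, there is a set $F\subset G$ of cardinality $q$ such that the sets $Sg$, $g\in F$, are pairwise disjoint. Let $E=SF$. For $w\in\{-1,1\}^E$ define a continuous function $\theta_w:X\to[0,1]$ by
$$\theta_w(x)=\max\Big(0,\ \frac1q\sum_{g\in F}f(gx)\prod_{h\in S}w_{hg}-2a\Big).$$
The invariance of $\lambda$ gives
\begin{equation}\label{true}
\int\theta_{\omega|_E}(x)\,d\lambda(x,\omega)\ge2a .
\end{equation}
If $w$ is uniform, the products $\prod_{h\in S}w_{hg}$, $g\in F$, are independent uniform signs. By Hoeffding's inequality,
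\begin{equation}\label{false}
\E_w\,\theta_w(x)\le\exp(-2a^2q)\quad\text{for every }x\in X .
\end{equation}
Put $N=\lfloor a\exp(2a^2q)\rfloor$ and $\gamma=\gamma(a/4)$. Choose $\epsilon>0$ such that
\begin{equation}\label{eps}
W(\nu,\nu')<\epsilon\ \Rightarrow\ N|\nu(\theta_w)-\nu'(\theta_w)|<\gamma/2\quad\text{for all }w\in\{-1,1\}^E .
\end{equation}

\emph{Step 2: approximately equivariant maps.} Fix $K$ and $\delta$. For a finite set $R\subset G$, let $\lambda_R(\omega)\in\MM(X)$ be the conditional law of $x$ given $\omega|_R$ under $\lambda$. By martingale convergence, along an increasing sequence of sets $R$ exhausting $G$, it converges almost surely to the conditional law of $x$ given $\omega$. This limit is equivariant. We can therefore fix $R\supset E$ with
$$\sum_{g\in K}\int W\big(\lambda_R(g\omega),g\lambda_R(\omega)\big)\,d\beta(\omega)\le\frac{a\delta}{16}.$$
For $\eta\in\{-1,1\}^V$ define $\Phi_\eta\in\MM(X)^V$ by $\Phi_\eta(v)=\lambda_R(\eta^v)$. Take $i$ large. By (\ref{good}), if $\eta$ is uniform then
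\begin{equation}\label{defect}
\E\,\Delta_K(\Phi_\eta)\le a\delta/8 .
\end{equation}
Since $\pi(x)$ and $\omega$ are independent under $\lambda$, we have $\pi_*\Phi_\eta(v)=\pi_*\mu$ for all $\eta$ and $v$. Let $C$ be the fibre of $\Map(\MM(X),K,\delta,\sigma)$ above the constant map $\pi_*\mu$. It contains the constant map $\mu$.

Let $B$ be a maximal set of good vertices $b$ whose blocks $\{\sigma_hb:h\in E\}$ are pairwise disjoint. Every good vertex has the form $\sigma_h^{-1}\sigma_{h'}b$ with $h,h'\in E$ and $b\in B$. So, for $i$ large,
\begin{equation}\label{blocks}
|B|\ge\frac{|V|}{2|E|^2}=\frac{|V|}{2|S|^2q^2}.
\end{equation}

\emph{Step 3: the code.} Let $I=B\times\{1,\dots,N\}$. Choose the following independently and uniformly:
\begin{itemize}
\item words $w_{b,j}\in\{-1,1\}^E$ and signs $s_{b,j}\in\{-1,1\}$, for $(b,j)\in I$;
\item indices $j_b\in\{1,\dots,N\}$, for $b\in B$;
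\item a background $\zeta\in\{-1,1\}^V$.
\end{itemize}
For each $b$ with $s_{b,j_b}=1$, put $\eta(\sigma_hb)=w_{b,j_b}(h)$ for $h\in E$. At all other vertices put $\eta=\zeta$. Conditionally on the signs and the indices, $\eta$ is uniform, and it is independent of each word $w_{b,j}$ with $s_{b,j}=-1$. Write $\mathbf w=(w_{b,j})$ and $s=(s_{b,j})$, and define
$$\varphi_{\mathbf w,s}=\E[\Phi_\eta\mid\mathbf w,s],\qquad y_{b,j}(\varphi)=N\,\varphi(b)(\theta_{w_{b,j}}).$$
By (\ref{defect}), convexity and Markov's inequality, $\varphi_{\mathbf w,s}\in C$ with probability at least $1-a/8$.

Fix $(b,j)\in I$ and write $y=y_{b,j}(\varphi_{\mathbf w,s})\ge0$. The event $j_b=j$ has probability $1/N$ and is independent of $(\mathbf w,s)$. Keeping only its contribution, we get
$$\psi(y)\ge\E\big[\Phi_\eta(b)(\theta_{w_{b,j}})\mid\mathbf w,s,\,j_b=j\big],$$
because the right side lies in $[0,1]$. If $s_{b,j}=1$ and $j_b=j$, then $w_{b,j}=\eta^b|_E$. As $b$ is good and $E\subset R$, (\ref{true}) gives
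$$\E[\psi(y)\mid s_{b,j}=1]\ge\int\lambda_R(\omega)(\theta_{\omega|_E})\,d\beta(\omega)\ge2a .$$
If $s_{b,j}=-1$, then $w_{b,j}$ is independent of $\eta$, and (\ref{false}) gives
$$\E[\psi(y)\mid s_{b,j}=-1]\le N\exp(-2a^2q)\le a .$$
Hence $\E[s_{b,j}\psi(y)]\ge a/2$. Accounting for the event $\varphi_{\mathbf w,s}\notin C$, we obtain
$$\E\max_{\varphi\in C}\frac1{|I|}\sum_{(b,j)\in I}s_{b,j}\psi(y_{b,j}(\varphi))\ge\frac a2-2\cdot\frac a8=\frac a4 .$$

Fix $\mathbf w$ for which this holds with the expectation taken over $s$ only. By Lemma \ref{signs} and (\ref{eps}), $\dim_\epsilon(C,W_\infty)\ge\gamma N|B|-1$. The number $\epsilon$ does not depend on $K$, $\delta$ or $i$, so (\ref{blocks}) yields
$$\mdim_\Sigma(\pi_*)\ge\frac{\gamma\lfloor a\exp(2a^2q)\rfloor}{2|S|^2q^2}\xrightarrow{q\to\infty}\infty .$$

\subsection{Finite entropy: (3)$\Rightarrow$(4)}
Given $\epsilon\in(0,1)$, the Arzel\`a--Ascoli theorem provides $1$-Lipschitz functions $f_1,\dots,f_k:X\to[0,1]$ with $W(\nu,\nu')\le\epsilon+\max_l|\nu(f_l)-\nu'(f_l)|$ for all $\nu,\nu'$. For $\varphi\in\MM(X)^V$ let $P\varphi=(\varphi(v)(f_l))_{v,l}\in[0,1]^{V\times\{1,\dots,k\}}$. Then
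\begin{equation}\label{P}
\begin{gathered}
W_\infty(\varphi,\varphi')\le\epsilon+\|P\varphi-P\varphi'\|_\infty,\\
\|P\varphi-P\varphi'\|_1\le W_\av(\varphi,\varphi')\le\epsilon+k\|P\varphi-P\varphi'\|_1 .
\end{gathered}
\end{equation}

Suppose $h_\Sigma(\pi_*)<H$ with $0<H<\infty$. Take $\theta\in(0,1)$ and let $t$ be given by Lemma \ref{LWlem}. For suitable $K,\delta$ and all large $i$, every fibre $C$ satisfies $\sep_{t^2}(C,W_\av)\le\exp(H|V|)$. By (\ref{P}) the lemma applies to $P(C)$, and $\dim_{2\epsilon}(C,W_\infty)\le2\theta k|V|$. Letting $\theta\to0$ and then $\epsilon\to0$, we get $\mdim_\Sigma(\pi_*)\le0$.

\subsection{Construction of a joining: (5)$\Rightarrow$(1)}
Assume (5) and fix finite sets $K_n\uparrow G$. There are $\epsilon,H>0$, indices $i_n\to\infty$ and fibres $C_n$ of $\Map(\MM(X),K_n,1/n,\sigma^{i_n})$ such that $\sep_{2\epsilon}(C_n,W_\av)\ge\exp(H|V|)$, where $V=V_{i_n}$. By (\ref{P}), $P(C_n)$ contains $\exp(H|V|)$ points at mutual distance greater than $\epsilon/k$.

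Apply Theorem \ref{MV}, the pigeonhole principle on $\{1,\dots,k\}$, and pass to a subsequence. We get one function $f=f_l$, constants $\tau,a>0$ and sets $J_n\subset V$ with $|J_n|\ge a|V|$, such that $\{(\varphi(v)(f))_v:\varphi\in C_n\}$ $\tau$-shatters $J_n$. For $\eta\in\{-1,1\}^V$ choose $\varphi_\eta\in C_n$, depending only on $\eta|_{J_n}$, which realizes this pattern. With $\eta$ uniform, put
$$\lambda_n=\E\,\frac1{|V|}\sum_{v\in V}\varphi_\eta(v)\times\delta_{\eta^v},$$
and let $\lambda$ be a weak-$*$ limit point of $(\lambda_n)$.

Replace $v$ by $\sigma_gv$ in this sum, and test against a Lipschitz function on $X$ times a function of finitely many coordinates of $\omega$. The bound $\Delta_{K_n}(\varphi_\eta)\le1/n$ and (\ref{good}) show that $\lambda$ is invariant.

The measure $\pi_*\varphi_\eta(v)$ does not depend on $\eta$. For any finite $R$, the restriction $\eta^v|_R$ is uniform for all but $o(|V|)$ vertices. Hence the image of $\lambda$ on $Y\times\Omega$ is a product with second factor $\beta$.

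Finally, $\E[\eta(v)\varphi_\eta(v)(f)]$ is at least $\tau/2$ for $v\in J_n$ and vanishes for the other $v$. Since $\sigma_ev=v$ for all but $o(|V|)$ vertices, we get $\int f(x)\omega_e\,d\lambda\ge a\tau/2>0$. So $\lambda$ is not a product, and Proposition \ref{rel} is proved.\qed

\section{Rates of divergence}

We use the setting of Subsection \ref{scale}. Theorem \ref{rate} follows from an estimate at a single scale, uniform over all metrics larger than $d$.

\begin{prop}\label{onescale}
Let $\mu$ be an invariant measure of positive entropy. There is $c\in(0,1)$ with the following property. Let $\rho$ be a compatible metric with $d\le\rho\le1$, let $0<r<c$, and let $3\le N\le M$ be integers. Suppose that $X$ is covered by $M$ balls of $\rho$-radius $r/4$ and that
\begin{equation}\label{light}
\mu\{x:\mu(B_\rho(x,r))>1/N\}\le c .
\end{equation}
Then, with $L=\log M$ and $\epsilon=crL^{-15}$, both $\mdim_{W^\rho}(\epsilon)$ and $h_{W^\rho}(\epsilon)$ are at least $cNL^{-12}$.
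\end{prop}

\begin{proof}[Proof of Theorem \ref{rate} assuming Proposition \ref{onescale}]
(1) Take $\alpha<\alpha_1<\underline{\dim}_H\mu$. For small $r$, the hypotheses hold with $\rho=d$, $N=\lfloor r^{-\alpha_1}\rfloor$ and $L=O(\log(1/r))$. Take $r=\epsilon^\theta$ with $\alpha/\alpha_1<\theta<1$. For small $\epsilon$ we have $crL^{-15}\ge\epsilon$ and $cNL^{-12}\ge\epsilon^{-\alpha}$. This gives the lower bounds.

The upper bounds do not involve the dynamics (compare \cite{BGV,Kl}). Cover $X$ by $M$ open balls of radius $\epsilon/4$, with centres $x_l$ and a subordinate partition of unity $(\chi_l)$. Every $\nu$ is within $\epsilon/4$ of $\sum_l\nu(\chi_l)\delta_{x_l}$. The map $\nu\mapsto((g\nu)(\chi_l))_{g\in V,\,l\le M}$ thus has fibres of $W_V$-diameter at most $\epsilon/2$, so $\mdim_W(\epsilon)\le M$. Rounding its coordinates down to multiples of $\epsilon/(2M)$ gives $h_W(\epsilon)\le M\log(1+2M/\epsilon)$. Both bounds are less than $\epsilon^{-\alpha'}$ for small $\epsilon$ and minimal $M$.

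(2) By the variational principle, there are an ergodic measure $\mu$ and a number $h$ with $\alpha\log\Lambda<h<h_\mu(T)$. Let $\rho(x,x')=\max_{0\le k<m}d(T^kx,T^kx')$ and $N=\lfloor\exp(mh)\rfloor$. By Katok's entropy formula \cite{Ka}, for some fixed $r<c$ and all large $m$, any $N$ balls of $\rho$-radius $2r$ cover a set of measure less than $c$. The set in (\ref{light}) is covered by $N$ such balls, as one sees by taking a maximal $2r$-separated subset of it. So (\ref{light}) holds.

We may take $L=O(m)$, and we have $W^\rho\le\Lambda^mW$. Hence, for some $c'>0$, at the scale $\epsilon_m=c'm^{-15}\Lambda^{-m}$ both $\mdim_W$ and $h_W$ are at least $c'm^{-12}\exp(mh)$. We conclude by monotonicity, since $\epsilon_m/\epsilon_{m+1}$ is bounded and $h>\alpha\log\Lambda$.
\end{proof}

To prove the proposition we cut most of $X$ into well separated pieces. This is the classical ball growing argument (see \cite{Aw}).

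\begin{lem}\label{growing}
Suppose that $(X,\rho)$ is covered by $M$ balls of radius $r/4$. Let $\mu\in\MM(X)$, $0<\eta<1$, $k=\lceil2\eta^{-1}\log(M/\eta)\rceil$ and $r'=r/(4k)$. There are finitely many Borel sets of diameter at most $r$, at mutual distance at least $r'$, whose union has measure at least $1-2\eta$.
\end{lem}

\begin{proof}
Start with $Z=X$. As long as $\mu(Z)>\eta$, choose $x$ with $\mu(Z\cap B(x,r/4))>\eta/M$, and put $Z_l=Z\cap B(x,r/4+lr')$. Since $(1+\eta)^k\ge M/\eta$, there is $0\le l<k$ with $\mu(Z_{l+1})\le(1+\eta)\mu(Z_l)$. Keep $Z_l$ as one of the sets, and replace $Z$ by $Z\setminus Z_{l+1}$. The process stops, because each step removes measure more than $\eta/M$. The sets $Z_{l+1}\setminus Z_l$ have total measure at most $\eta$, and so has the final $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onescale}]
The constants $c_1,c_2,\dots$ depend only on the system, on $d$ and on $\mu$. Note that $L\ge1$.

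\emph{Step 1: a partition with small atoms.} Choose a partition $\mathcal A=\{A_0,A_1\}$ with dynamical entropy $h_0>0$, and $c_1\in(0,1/6)$ with $H_2(3c_1)\le h_0/2$. Choose nonempty compact sets $Q_0\subset A_0$ and $Q_1\subset A_1$ with $\mu(Q_0\cup Q_1)\ge1-c_1$. We require $c\le\min(c_1,d(Q_0,Q_1))$. Choose $c_2\in(0,c_1)$ such that, for $q\in[0,1]$ and $L\ge1$,
\begin{equation}\label{c2}
H_2(q)+2qL\ge h_0/4\ \Rightarrow\ q\ge c_2/L .
\end{equation}
Put $\kappa=c_2L^{-3/2}/4$ and apply Lemma \ref{growing} with $\eta=\kappa/8$. We get pieces at mutual distance at least $r'\ge c_3rL^{-5/2}$. The complement $U$ of their union satisfies $\mu(U)\le\kappa/4\le c_1$.

Let $Z$ be the set of $x\in Q_0\cup Q_1$ with $\mu(B_\rho(x,r))\le1/N$, so that $\mu(Z)\ge1-2c_1$. A piece meeting $Z$ has measure at most $1/N$. It meets exactly one of $Q_0$ and $Q_1$, which we call its type. Group these pieces greedily into unions of pieces of the same type, each union having measure at most $2/N$, and all but two having measure at least $1/N$. After adding empty sets we obtain $C_1,\dots,C_{2N}$. Let $C_0$ be the rest of $X$ and $\xi=\{C_0,\dots,C_{2N}\}$.

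On $Z\setminus U$, the atom of $\xi$ determines the atom of $\mathcal A$. Fano's inequality gives $H_\mu(\mathcal A|\xi)\le H_2(3c_1)\le h_0/2$. So, if $V=\{g_1,\dots,g_n\}$ is far enough in the F\o lner sequence,
\begin{equation}\label{ent}
H_\mu\Big(\bigvee_{t=1}^ng_t^{-1}\xi\Big)\ge\frac{h_0n}4 .
\end{equation}

\emph{Step 2: conditional variances.} Let $\FF_t$ be the algebra generated by $g_1^{-1}\xi,\dots,g_{t-1}^{-1}\xi$. Put $I_{t,j}=1_{C_j}\circ g_t$ and $p_{t,j}=\mu(g_t^{-1}C_j\mid\FF_t)$, and let
$$q=\frac1n\sum_t\int\Big(1-\max_{j\ge0}p_{t,j}\Big)\,d\mu .$$
By (\ref{ent}), the chain rule, Fano's inequality and concavity, $h_0/4\le H_2(q)+q\log(2N)$. Thus $q\ge c_2/L$ by (\ref{c2}). Any probability vector $(p_j)_{j\ge0}$ satisfies
$$\sum_{j\ge0}p_j(1-p_j)\ge1-\max_jp_j\quad\text{and}\quad p_0(1-p_0)\le\sum_{j\ge1}p_j(1-p_j).$$
Therefore
\begin{equation}\label{var}
\frac1n\sum_t\sum_{j\ge1}\int p_{t,j}(1-p_{t,j})\,d\mu\ge\frac{c_2}{2L}.
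\end{equation}
From now on $1\le j\le2N$.

\emph{Step 3: Riesz products.} For signs $s=(s_{t,j})$ and $0\le b\le1$, define
$$d\nu^b_s=\prod_{t=1}^n\Big(1+\frac b2\sum_js_{t,j}(I_{t,j}-p_{t,j})\Big)\,d\mu,\qquad u^b_{t,j}(s)=\nu^b_s(g_t^{-1}C_j).$$
The $t$-th factor is non-negative and $\FF_{t+1}$-measurable, with conditional mean $1$ given $\FF_t$. So $\nu_s^b\in\MM(X)$. Averaging over uniform $s$, we find $\E\,\nu_s^b=\mu$ and
$$\E[s_{t,j}u^b_{t,j}]=\frac b2\int I_{t,j}(I_{t,j}-p_{t,j})\,d\mu=\frac b2\int p_{t,j}(1-p_{t,j})\,d\mu .$$
Take $b=L^{-1/2}$. By (\ref{var}),
\begin{equation}\label{corr}
\sum_{t,j}\E[s_{t,j}u^b_{t,j}]\ge\kappa n .
\end{equation}

Let $T_b$ be the operator on functions of $s$ that multiplies each Walsh monomial of degree $k$ by $b^k$. Expanding the product shows that $u^b_{t,j}=T_bu^1_{t,j}$. Bonami's inequality \cite{Bon} states that $\|T_bu\|_{L^2}\le\|u\|_{L^{1+b^2}}$. Now $0\le u^1_{t,j}\le1$ and $\E\,u^1_{t,j}=\mu(C_j)\le2/N$. As $N^{b^2}\le\exp(1)$, we get
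\begin{equation}\label{flat}
\|u^b_{t,j}\|_{L^2}\le(2/N)^{1/(1+b^2)}\le6/N .
\end{equation}

\emph{Step 4: conclusion.} Let $f_j=\max(0,1-2\rho(\cdot,C_j)/r')$, with $f_j=0$ if $C_j$ is empty. The sets $\{f_j>0\}$ are pairwise disjoint. Hence $\sum_j|f_j-1_{C_j}|\le1_U$, and every sum $\sum_j\pm f_j$ is $4/r'$-Lipschitz for $\rho$. Put $\Gamma=288/\kappa$ and define affine functions on $\MM(X)$ by
$$y_{t,j}(\nu)=\frac N\Gamma\,\nu(f_j\circ g_t).$$
The pseudometric $D$ of Lemma \ref{signs} then satisfies $D\le W^\rho_V/r'$.

Since $\psi$ is $1$-Lipschitz and $|\psi(u)-u|\le u^2$, we have
$$s_{t,j}\psi(y_{t,j}(\nu^b_s))\ge\frac N\Gamma s_{t,j}u^b_{t,j}-\Big(\frac N\Gamma u^b_{t,j}\Big)^2-\frac N\Gamma\,\nu_s^b\big(|f_j-1_{C_j}|\circ g_t\big).$$
Average over $s$ and over the $2Nn$ pairs $(t,j)$. By (\ref{corr}), (\ref{flat}) and $\E\,\nu_s^b=\mu$, the result is at least
$$\frac\kappa{2\Gamma}-\frac{36}{\Gamma^2}-\frac{\mu(U)}{2\Gamma}\ge\frac\kappa{4\Gamma}=\frac{\kappa^2}{1152}.$$
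Lemma \ref{signs} thus applies to $C=\MM(X)$, with $\gamma\ge c_4L^{-12}$. It gives
$$\dim_{\gamma r'}(\MM(X),W_V^\rho)\ge2\gamma Nn-1\quad\text{and}\quad\log\sep_{\gamma r'}(\MM(X),W_V^\rho)\ge2\gamma Nn .$$
We have $\gamma r'\ge c_3c_4rL^{-15}$. Divide by $n$, let $n\to\infty$, and require also $c\le\min(c_4,c_3c_4)$.
\end{proof}

\section{Actions of non-amenable groups}

If $G$ is amenable, the equivalence in Theorem \ref{nonam} follows from \cite{SZ}, because the sofic invariants are then the classical ones. From now on $G$ is sofic and not amenable.

We use Bowen's theorem \cite{Bo19} that all non-trivial Bernoulli shifts over a non-amenable group are measurable factors of one another. Our construction is a topological version of the inverse limits of zero entropy in \cite{Bo16}. Continuous extensions of bounded entropy were obtained earlier by Seward \cite{Se}.

\subsection{The system}
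Let $Y=\{0,1\}^G$ and let $\beta_m$ be the Bernoulli measure with $\beta_m\{y_e=1\}=p_m=2^{-m-1}$, for $m\ge0$. We identify $(Y,\beta_0)$ with $(\Omega,\beta)$. Fix measurable factor maps $\pi_m:(Y,\beta_{m+1})\to(Y,\beta_m)$.

Given a nonempty finite set $E_m\subset G$, define $r_m:Y\to Y$ as follows. The point $r_m(y)$ is obtained from $y$ by setting to zero all coordinates in every translate $E_mh$ with $\sum_{g\in E_m}y_{gh}>2p_{m+1}|E_m|$. The map $r_m$ is continuous and equivariant, and
\begin{equation}\label{sparse}
\sum_{g\in E_m}r_m(y)_g\le2p_{m+1}|E_m|\quad\text{for all }y\in Y .
\end{equation}
By Hoeffding's inequality,
\begin{equation}\label{erase}
\beta_{m+1}\{y:r_m(y)_e\ne y_e\}\le|E_m|\exp(-2p_{m+1}^2|E_m|),
\end{equation}
which tends to $0$ as $|E_m|\to\infty$.

We define continuous equivariant maps $\theta_m:Y\to Y$ by induction. Write $\Theta_m=\theta_0\circ\dots\circ\theta_{m-1}$ and $\Pi_m=\pi_0\circ\dots\circ\pi_{m-1}$, with $\Theta_0=\Pi_0=\mathrm{Id}$. The function $\Theta_m(y)_e$ depends on finitely many coordinates. First approximate $\pi_m$ in measure by a sliding block code $\tau_m$. Then take $E_m$ large and put $\theta_m=\tau_m\circ r_m$. By (\ref{erase}) we can arrange that
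$$\beta_{m+1}\{y:\Theta_m(\theta_my)_e\ne\Theta_m(\pi_my)_e\}\le2^{-m-3}.$$
Summing these errors gives
\begin{equation}\label{quarter}
\beta_m\{y:\Theta_m(y)_e\ne\Pi_m(y)_e\}\le1/4\quad\text{for all }m .
\end{equation}
Our system is the inverse limit
$$X=\{(y^m)_{m\ge0}\in Y^\N:\ y^m=\theta_m(y^{m+1})\text{ for all }m\}.$$

\subsection{The induced system has infinite mean dimension}
Let $y$ have law $\beta_m$. Put $y^k=y$ for $k\ge m$ and $y^k=\theta_k(y^{k+1})$ for $k<m$. Let $\lambda_m$ be the law of $((y^k)_k,\Pi_my)$ on $Y^\N\times Y$. It is invariant, with second marginal $\beta_0$. Any limit point $\lambda$ of $(\lambda_m)$ is therefore a Bernoulli joining carried by $X\times Y$. By (\ref{quarter}), $\lambda\{y^0_e\ne\omega_e\}\le1/4$, whereas a product would give $1/2$. The Main Theorem yields $\mdim_\Sigma(\MM(X))=h_\Sigma(\MM(X))=\infty$ for every $\Sigma$.

\subsection{The system has zero entropy}
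Each $\theta_m$ sends the set of the two fixed points of $Y$ into itself. So $X$ has a fixed point, and $h_\Sigma(X)\ge0$.

Fix $\epsilon>0$. Take $m\ge1$ so large that the coordinates $y^0,\dots,y^m$ determine a point of $X$ up to a distance less than $\epsilon/2$. Put $p=p_{m+1}$ and define a continuous function $u:X\to\{0,1\}$ by $u(x)=r_m(y^{m+1})_e$ for $x=(y^k)_k$. The family $(u(gx))_{g\in G}$ equals $r_m(y^{m+1})$, so it determines $y^0,\dots,y^m$. By compactness there is a finite set $K\supset E_m$ such that
$$u(gx)=u(gx')\text{ for all }g\in K\ \Rightarrow\ d(x,x')\le\epsilon/2 .$$

For $\delta$ small, every $\varphi\in\Map(X,K,\delta,\sigma)$ satisfies $u(\varphi(\sigma_gv))=u(g\varphi(v))$ for all $g\in K$, except on at most $\min(\epsilon/4,p)|V|$ vertices $v$. This has two consequences. First, two such maps with $u\circ\varphi=u\circ\varphi'$ satisfy $d_\av(\varphi,\varphi')\le\epsilon$. Second, by (\ref{sparse}),
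$$\sum_vu(\varphi(v))=\frac1{|E_m|}\sum_v\sum_{g\in E_m}u(\varphi(\sigma_gv))\le3p|V| .$$
Since $3p\le1/2$, counting the possible functions $u\circ\varphi$ gives
$$\log\sep_\epsilon(\Map(X,K,\delta,\sigma),d_\av)\le H_2(3p_{m+1})|V| .$$
Letting $m\to\infty$ and then $\epsilon\to0$, we get $h_\Sigma(X)\le0$. This completes the proof of Theorem \ref{nonam}.\qed

\end{document}
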